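\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\bar{\mathcal{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf A short construction of the Dirichlet form\\ of the $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
R.~Zhu and X.~Zhu proved that the dynamical $\Phi^4_3$ model on the torus is associated with a quasi-regular Dirichlet form. They showed that this form agrees on cylinder functions with the classical gradient form, which is therefore closable. We give a short proof of their theorem. The energy of a cylinder function is bounded from above by passing to the limit from the lattice. It is bounded from below by Fatou's lemma, applied to one small time increment of the solution. The argument uses no quantitative bound on the solution, no rate of convergence and no additive functionals.

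\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60J46, 82C28}

\smallskip
\noindent{\footnotesize{\bf Keywords}: $\Phi^4_3$ model, Dirichlet form, closability, lattice approximation, Gaussian domination}

\section{Introduction}

The Euclidean $\Phi^4_d$ field on the torus $\T^d$, with mass parameter $m$ and coupling constant $\lambda>0$, is the probability measure formally written as
\begin{equation}\label{measure}
\mu(dx)\ \propto\ \exp\Big(-\int_{\T^d}\big(|\nabla x|^2+mx^2+\tfrac{\lambda}{2}x^4\big)d\xi\Big)\prod_{\xi\in\T^d}dx(\xi).
\end{equation}
For $d=3$ and weak coupling it was constructed in \cite{Fel74}, and obtained from lattice measures in \cite{P75,BFS83}. Stochastic quantization \cite{PW81} studies $\mu$ through the Langevin equation
\begin{equation}\label{spde}
d\Phi=(\Delta\Phi-\lambda\Phi^3-m\Phi)\,dt+dW,\qquad \Phi(0)=x,
\end{equation}
driven by a cylindrical Wiener process $W$ on $L^2(\T^d)$. For $d=2,3$ both \eqref{measure} and \eqref{spde} have to be renormalized.

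When $d=2$, an integration by parts formula shows that the gradient form $\frac12\int\la Df,Dg\ra d\mu$ is closable, and its closure yields weak solutions of \eqref{spde} \cite{AR91}. Strong solutions were found in \cite{DD03}, and the two constructions were matched in \cite{RZZ17}. See \cite{Nag26} for recent uniqueness results for the generator and for further references.

When $d=3$, this way of proving closability is not available (see \cite{ALZ06}), and the dynamics was constructed first. Local solutions were obtained in \cite{Hai14} by regularity structures and in \cite{CC18} by the paracontrolled calculus of \cite{GIP15}. They are global by \cite{MW17}, and they are limits of lattice dynamics by \cite{HM18a,ZZ18b}. Building on these results, R.~Zhu and X.~Zhu \cite{ZZ18a} constructed the Dirichlet form of the solution and settled the closability problem.

Our purpose is to give a short proof of the three theorems of \cite{ZZ18a}. The setting is the same: $d=3$, the coupling is weak, and the state space $E$ and the cylinder functions $\FC$ are those defined under Notations below. The first theorem provides the form.

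\begin{theorem}\label{thm1}
The transition semigroup of $\Phi$ extends to a strongly continuous symmetric contraction semigroup on $L^2(E;\mu)$. Its Dirichlet form $(\cE,D(\cE))$ is quasi-regular, and $\Phi$ is properly associated with it. The domain $D(\cE)$ contains $\FC$ and every $\la l,\cdot\ra$ with $l\in E^*$.
\end{theorem}

The terminology is recalled in the Appendix. The second theorem computes the form.

\begin{theorem}\label{thm2}
We have $\cE(f,g)=\frac12\int\la Df,Dg\ra\,d\mu$ for all $f,g\in\FC$.
\end{theorem}

Thus the gradient form has a closed extension, which leads to the third theorem.

\begin{theorem}\label{thm3}
The form $\bE(f,g)=\frac12\int\la Df,Dg\ra\,d\mu$ with domain $\FC$ is well defined and closable on $L^2(E;\mu)$. Its closure is a quasi-regular Dirichlet form. This closure is properly associated with a diffusion process for which $\mu$ is symmetrizing and invariant.
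\end{theorem}

Once $\Phi$ is known to be $\mu$-symmetric, we have for any fixed $s>0$
\begin{equation}\label{idea}
\cE(f,f)=\lim_{t\downarrow0}\frac1{2t}\int\Ex\big|f(\Phi(s+t,x))-f(\Phi(s,x))\big|^2\mu(dx).
\end{equation}
The inequality $\cE(f,f)\le\frac12\int|Df|^2d\mu$ is inherited from the lattice. The opposite inequality is the heart of the matter: it can fail for a limit of gradient diffusions, as it does in periodic homogenization. But it is also the inequality that Fatou's lemma gives in \eqref{idea}. It is therefore enough to know that the drift, tested against a smooth function, contributes $o(\sqrt t)$ to the increment \emph{in probability}. At positive times all terms of the drift except the Wick cube are locally bounded in time, and so contribute $O(t)$. The Wick cube contributes $O(t^{3/4})$ by a variance computation.

This observation replaces the longest step of \cite{ZZ18a} after the construction of the form. There a second paracontrolled analysis expresses the drift as an additive functional of $\Phi$. The Fukushima decomposition is then identified by time reversal and a theorem of Fitzsimmons, and an It\^o formula for Dirichlet processes completes the proof.

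The proof of symmetry is also shortened, by two known ideas. We couple the initial data, as Hairer and Matetski do for \cite[Corollary 1.3]{HM18a}. This removes the need for the bounds of \cite[Section 2 and Proposition 3.1]{ZZ18a}, which track how the solution and the lattice error depend on the initial value. We obtain tightness of the lattice measures from the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS76}, instead of from estimates on $2n$-point functions. Both steps are proved below. We follow \cite{ZZ18a} in taking the upper bound from the lattice and in deducing quasi-regularity from the Feller property.

\begin{remark}
We quote three facts about the model: the construction of the solution (Theorem \ref{solution}), the construction of the measure (see \eqref{mu}), and the convergence of the lattice equation for convergent deterministic initial data (Theorem \ref{lattice}). All three precede \cite{ZZ18a} and are inputs there too. No result of \cite{ZZ18a} is used. Some of our sources normalize $\lambda=1$ or $m=0$. These values play no role in their proofs, and like \cite{ZZ18a} we use the results with general coefficients. Weak coupling enters only through \eqref{mu}.
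\end{remark}

Section 2 contains the estimate on small increments, and Section 3 treats the lattice model. Theorem \ref{thm1} is proved in Section 4, and Theorems \ref{thm2} and \ref{thm3} in Section 5.

\medskip
\noindent Notations: We identify $\T^3$ with $[-1,1]^3$. The real space $H=L^2(\T^3)$ has inner product $\la\cdot,\cdot\ra$ and norm $|\cdot|$, and the same bracket denotes dual pairings. We write $\hat x(k)$ for the coefficients of $x$ in the basis $2^{-3/2}e^{\iota\pi k\cdot\xi}$, $k\in\Z^3$, and $P_N$ for the projection onto the modes $|k|_\infty\le N$. The Littlewood--Paley blocks $\Delta_j$, $j\ge-1$, have even multipliers $\theta_j$ with values in $[0,1]$, supported where $1+|k|\asymp2^j$. The Besov space $B^\alpha_{p,q}$ is the completion of $C^\infty(\T^3)$ for the norm $\|(2^{j\alpha}\|\Delta_jx\|_{L^p})_j\|_{\ell^q}$; see \cite{BCD11} for the usual embeddings. We put $\cC^\alpha=B^\alpha_{\infty,\infty}$, with norm $\|\cdot\|_\alpha$.

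Fix $z\in(\frac12,\frac23)$ and $\delta>0$. Let $E$ be the Sobolev space $H^{-z-\delta}$, so that $E^*=H^{z+\delta}\subset H\subset E$. The separable Banach space $\cC^{-z}$ is continuously embedded in $E$. Hence it is a Borel subset of $E$, and both topologies give it the same Borel sets. The space $\FC$ consists of the functions
\[
f=f_1(\la l_1,\cdot\ra,\dots,\la l_n,\cdot\ra),\qquad n\in\mathbb N,\quad f_1\in C_b^\infty(\R^n),\quad l_i\in E^*,
\]
and $Df=\sum_i\partial_if_1(\la l_1,\cdot\ra,\dots,\la l_n,\cdot\ra)\,l_i$ is the gradient of $f$ in $H$.

\section{A short-time estimate}

We first recall what the solution of \eqref{spde} is. Extend $W$ to negative times, and let $\mathcal F_t$ be the completed $\sigma$-algebra generated by its increments up to time $t$. Put $A=1-\Delta$ and
\[
\Phi_1(t)=\int_{-\infty}^te^{-(t-r)A}dW(r).
\]
Let $\phi_\eta$ be the mollification of $\Phi_1$ by the Fourier multiplier $\rho(\eta k)$, where $\rho$ is smooth, radial and compactly supported, with $\rho(0)=1$. Its Wick cube is $\phi_\eta^{\diamond3}=\phi_\eta^3-3\Ex[\phi_\eta^2]\phi_\eta$.

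\begin{theorem}[\cite{Hai14,CC18,MW17}]\label{solution}
{\rm i)} For every $x\in\cC^{-z}$ the renormalized equation \eqref{spde} has a unique solution $\Phi(\cdot,x)$. It is $(\mathcal F_t)$-adapted and has paths in $C([0,\infty);\cC^{-z})$. These solutions form a Markov process, and $x\mapsto\Phi(t,x)$ is continuous in probability.

{\rm ii)} We have $\Phi=\Phi_1+\Phi_2+\Phi_3$, where, in the weak sense for positive times,
\begin{equation}\label{split}
(\partial_t+A)\Phi_2=-\lambda\lim_{\eta\to0}\phi_\eta^{\diamond3},\qquad(\partial_t+A)\Phi_3=R.
\end{equation}
The limit exists in probability after testing in space and integrating over a time interval. Almost surely, $R$ is bounded in $\cC^{-2}$ on every compact subinterval of $(0,\infty)$.
\end{theorem}

For the Markov and Feller properties see also \cite{HM18b}. Part ii) is the decomposition by which the paracontrolled solution is defined. In the notation of \cite[Section 1]{MW17}, with the massive diagrams described after Theorem 1.1 there, $\Phi_3=v+w$ and $R$ is the sum $F(v+w)+G(v,w)$ of the right hand sides of the fixed point system. We need neither the formula for $R$ nor any of its moments.

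\begin{proposition}\label{short}
Let $x\in\cC^{-z}$, $s>0$ and $l\in C^\infty(\T^3)$. Then, as $t\downarrow0$,
\[
t^{-1/2}\Big(\la\Phi(s+t,x)-\Phi(s,x),l\ra-\la W(s+t)-W(s),l\ra\Big)\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Add the equation $d\Phi_1=-A\Phi_1dt+dW$ to those in \eqref{split}. The expression in brackets becomes
\[
\int_s^{s+t}\big(\la R,l\ra-\la\Phi,Al\ra\big)dr-\lambda\lim_{\eta\to0}I_\eta(t),\qquad I_\eta(t):=\int_s^{s+t}\la\phi_\eta^{\diamond3}(r),l\ra\,dr.
\]
The first integral is almost surely $O(t)$. To treat $I_\eta$, put $a_k=1+\pi^2|k|^2$. The stationary Gaussian field $\phi_\eta$ has covariance
\[
\Gamma_u(\xi):=\Ex[\phi_\eta(u,\xi)\phi_\eta(0,0)]=\frac18\sum_{k\in\Z^3}\rho(\eta k)^2\,\frac{e^{-a_k|u|}}{2a_k}\,e^{\iota\pi k\cdot\xi}.
\]
Since the dimension is three, we have uniformly in $\eta$
\[
\|\Gamma_u^3\|_{L^1}\le\|\Gamma_u\|_{L^\infty}\|\Gamma_u\|_{L^2}^2\lesssim\Big(\sum_k\frac{e^{-a_k|u|}}{a_k}\Big)\Big(\sum_k\frac1{a_k^2}\Big)\lesssim|u|^{-1/2}.
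\]
The covariance of $\phi_\eta^{\diamond3}$ is $6\Gamma^3$ by Wick's formula. Young's inequality therefore gives
\[
\Ex I_\eta(t)^2=6\int_s^{s+t}\!\!\int_s^{s+t}\la\Gamma^3_{r-r'}*l,l\ra\,dr\,dr'
\lesssim|l|^2\int_0^t\!\!\int_0^t\frac{dr\,dr'}{|r-r'|^{1/2}}\lesssim|l|^2t^{3/2}.
\]
By Fatou's lemma $\lim_\eta I_\eta(t)$ obeys the same bound, so it is $O(t^{3/4})$ in $L^2$.
\end{proof}

\section{The lattice model}

Let $N\ge1$, $\eps=\frac2{2N+1}$ and $\Lambda_\eps=\eps\{-N,\dots,N\}^3\subset\T^3$. Give each site the mass $\eps^3$. Restriction to $\Lambda_\eps$ is then an isometry from $H_\eps:=P_NH$ onto $L^2(\Lambda_\eps)$, and we identify these two spaces. Let $\nabla_i$ be the forward difference quotient in direction $i$, and $-\Delta_\eps=\sum_i\nabla_i^*\nabla_i$. Define on $H_\eps$
\[
S_\eps(x)=\sum_{i=1}^3|\nabla_ix|^2+\eps^3\sum_{\xi\in\Lambda_\eps}\Big(m_\eps x(\xi)^2+\frac\lambda2x(\xi)^4\Big),
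\]
and let $\mu^\eps$ be the probability measure proportional to $e^{-S_\eps(x)}dx$. Here $m_\eps=m-3\lambda C_0^\eps+9\lambda^2C_1^\eps$, with the renormalization constants of \cite{ZZ18b}. Their values will not matter.

The $\Phi^4_3$ measure is the limit of the $\mu^\eps$ on the space of distributions (\cite{P75,BFS83}; see also \cite[Section 7.2]{HM18a}). We use this only in the following form: for all trigonometric polynomials $l$,
\begin{equation}\label{mu}
\lim_{\eps\to0}\int e^{\iota\la l,x\ra}\mu^\eps(dx)=\int e^{\iota\la l,x\ra}\mu(dx),\qquad\text{and}\qquad\sup_\eps\int\la1,x\ra^2\mu^\eps(dx)<\infty.
\end{equation}

The lattice version of \eqref{spde} is the finite dimensional gradient diffusion
\[
d\Phi^\eps=-\tfrac12DS_\eps(\Phi^\eps)\,dt+P_NdW,\qquad\Phi^\eps(0)=x\in H_\eps.
\]
It does not explode, and its semigroup $\bar P_t^\eps$ is symmetric on $L^2(\mu^\eps)$. By It\^o's formula, the restriction of $f\in\FC$ to $H_\eps$ lies in the domain of the generator $L_\eps$. Integration by parts gives $-\int fL_\eps f\,d\mu^\eps=\frac12\int|P_NDf|^2d\mu^\eps$. Since $1-e^{-ta}\le ta$, the spectral theorem yields
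\begin{equation}\label{latticeupper}
\frac1t\int f\,(f-\bar P^\eps_tf)\,d\mu^\eps\le\frac12\int|Df|^2d\mu^\eps,\qquad f\in\FC,\ t>0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{ZZ18b}}]\label{lattice}
Let $x^\eps\in H_\eps$ converge to $x$ in $\cC^{-z}$. There are random times $\tau_L$, converging to the life time of $\Phi(\cdot,x)$ as $L\to\infty$, such that for each $L$
\[
\sup_{t\le\tau_L}\|\Phi^\eps(t,x^\eps)-\Phi(t,x)\|_{-z}\to0\quad\text{in probability as }\eps\to0.
\]
\end{theorem}

Write $\bar P_tf(x)=\Ex f(\Phi(t,x))$. The life time is infinite by Theorem \ref{solution}, so for every $t\ge0$
\begin{equation}\label{pointwise}
\bar P_t^\eps f(x^\eps)\to\bar P_tf(x)\qquad\text{if } f\in C_b(\cC^{-z})\text{ and }H_\eps\ni x^\eps\to x\text{ in }\cC^{-z}.
\end{equation}
To integrate this statement we need $\mu^\eps\to\mu$ weakly on $\cC^{-z}$. We deduce it from the following inequality of \cite{FSS76}. It is often stated only for tori of even side, so we include the classical transfer matrix proof, which does not depend on parity.

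\begin{lemma}[Gaussian domination]\label{domination}
For $h\in H_\eps$ and $i=1,2,3$ we have $\int e^{2\la\nabla_ix,h\ra}\mu^\eps(dx)\le e^{|h|^2}$.
\end{lemma}

\begin{proof}
Let $n=2N+1$ and cut $\Lambda_\eps$ into $n$ slices orthogonal to direction $i$. Write $x=(x_r)$ and $h=(h_r)$ accordingly, where $r\in\Z/n\Z$ and $x_r,h_r$ lie in the Euclidean space $V=\R^{n^2}$. Then $e^{-S_\eps(x)}=e^{-|\nabla_ix|^2}\prod_rq(x_r)$ for a positive, bounded and integrable function $q$ on $V$. Put
\[
Z(h)=\int_{V^n}e^{-|\nabla_ix-h|^2}\prod_rq(x_r)\,dx_r=\int_{V^n}\prod_re^{-\eps\|x_{r+1}-x_r-\eps h_r\|_V^2}\,q(x_r)\,dx_r.
\]
Expanding the square, we see that the claim is $Z(h)\le Z(0)$.

On $L^2(V)$ let $T$ be convolution with $e^{-\eps\|\cdot\|_V^2}$, and let $U_r\psi=\psi(\cdot+\eps h_r)$. The operator $T^{1/2}$ is again convolution with a Gaussian. Hence it commutes with the unitary operators $U_r$, and $B=T^{1/2}q^{1/2}$ is Hilbert--Schmidt. The kernel of $B^*U_rB=q^{1/2}TU_rq^{1/2}$ is $q(y)^{1/2}e^{-\eps\|y'-y-\eps h_r\|_V^2}q(y')^{1/2}$. H\"older's inequality for the Schatten norms now gives
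\[
Z(h)=\operatorname{Tr}\prod_{r=1}^n(B^*U_rB)\le\|B\|_{\mathcal S_{2n}}^{2n}=\operatorname{Tr}(B^*B)^n=Z(0).\qedhere
\]
\end{proof}

\begin{lemma}\label{weak}
We have $\mu(\cC^{-z})=1$, and $\mu^\eps\to\mu$ weakly on $\cC^{-z}$. Moreover $\la l,\cdot\ra\in L^2(\mu)$ for every $l\in E^*$.
\end{lemma}

\begin{proof}
Let $2\le p<\infty$. The constants below do not depend on $\eps$. Lemma \ref{domination}, applied to the real multiples of $h$, gives $\|\la\nabla_i\,\cdot\,,h\ra\|_{L^p(\mu^\eps)}\lesssim|h|$. If $l\in H_\eps$ has mean zero, then $\la l,x\ra=\sum_i\la\nabla_ix,h_i\ra$ with $h_i=\nabla_i(-\Delta_\eps)^{-1}l$, and $\sum_i|h_i|^2=\la l,(-\Delta_\eps)^{-1}l\ra$. For $|k|_\infty\le N$, the eigenvalue of $-\Delta_\eps$ on the mode $k$ is $4\eps^{-2}\sum_i\sin^2(\pi\eps k^i/2)\ge4|k|^2$. Therefore
\begin{equation}\label{infrared}
\|\la l,\cdot\ra\|^2_{L^p(\mu^\eps)}\lesssim\sum_{k\ne0}\frac{|\hat l(k)|^2}{|k|^2}.
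\end{equation}

Let $x^\circ$ be $x$ minus its mean. For each $\xi\in\T^3$, the functional $x\mapsto\Delta_jx^\circ(\xi)$ on $H_\eps$ is given by such an $l$, with $|\hat l(k)|\le\theta_j(k)$. By \eqref{infrared} its norm in $L^p(\mu^\eps)$ is $O(2^{j/2})$, uniformly in $\xi$. For $\alpha\in(\frac12,z)$ this gives
\[
\int\|x^\circ\|^p_{B^{-\alpha}_{p,p}}\mu^\eps(dx)\lesssim\sum_{j\ge-1}2^{jp(1/2-\alpha)}<\infty.
\]
Choose $p$ with $\alpha+3/p<z$, so that $B^{-\alpha}_{p,p}$ is compactly embedded in $\cC^{-z}$. The mean of $x$ is controlled by the second part of \eqref{mu}. Hence $(\mu^\eps)$ is tight on $\cC^{-z}$, and by the first part of \eqref{mu} every limit point is $\mu$.

Finally, \eqref{mu} and \eqref{infrared} give $\int\la l,x\ra^2\mu^\eps(dx)\lesssim|l|^2$ for $l\in E^*$. This bound passes to the weak limit because the integrand is continuous and nonnegative.
\end{proof}

\section{Construction of the Dirichlet form}

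\begin{proposition}\label{symmetry}
For $t>0$ and $f,g\in C_b(\cC^{-z})$ we have $\int g\,\bar P_tf\,d\mu=\int f\,\bar P_tg\,d\mu$. For $f\in\FC$ we also have
\begin{equation}\label{upper}
\frac1t\int f\,(f-\bar P_tf)\,d\mu\le\frac12\int|Df|^2d\mu.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{weak} and Skorokhod's representation theorem, there are random variables $Y^\eps$ and $Y$ with laws $\mu^\eps$ and $\mu$ such that $Y^\eps\to Y$ almost surely in $\cC^{-z}$. By \eqref{pointwise}, $g(Y^\eps)\bar P^\eps_tf(Y^\eps)\to g(Y)\bar P_tf(Y)$ almost surely. Bounded convergence gives
\[
\int g\,\bar P_t^\eps f\,d\mu^\eps\to\int g\,\bar P_tf\,d\mu.
\]
The left hand side is symmetric in $f$ and $g$, which proves the first assertion. If $f\in\FC$, then $f$ and $|Df|^2$ belong to $C_b(\cC^{-z})$, so we may let $\eps\to0$ in \eqref{latticeupper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
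Realize $\Phi$ as the coordinate process on $C([0,\infty);\cC^{-z})$. By Theorem \ref{solution} i), $\bar P_t$ maps $C_b(\cC^{-z})$ into itself. Thus $r\mapsto\bar P_tf(\Phi(r))$ is continuous for $f\in C_b(\cC^{-z})$. Approximating stopping times from above by dyadic ones gives the strong Markov property for the right continuous filtration. We extend $\Phi$ to $E$ by letting it stay at its starting point when this lies in the $\mu$-null Borel set $E\setminus\cC^{-z}$. The result is a right process on $E$ with continuous paths.

By Proposition \ref{symmetry} and a monotone class argument, $\bar P_t$ is $\mu$-symmetric on bounded Borel functions. Taking $g=1$ shows that $\mu$ is invariant, so $\bar P_t$ is a contraction of $L^2(E;\mu)$ by Jensen's inequality. Path continuity gives $\bar P_tf\to f$ in $L^2(E;\mu)$ as $t\downarrow0$, first for $f\in C_b(E)$ and then for all $f$ by density. The semigroup therefore has a Dirichlet form, namely
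\begin{equation}\label{form}
\cE(f,f)=\lim_{t\downarrow0}\frac1t\int f\,(f-\bar P_tf)\,d\mu.
\end{equation}
The limit is monotone, and $D(\cE)$ is the set of $f\in L^2(E;\mu)$ for which it is finite \cite[Sections 1.3 and 1.4]{FOT94}. By Theorem \ref{MR} this form is quasi-regular and local, and $\Phi$ is properly associated with it.

From \eqref{upper} we obtain $\FC\subset D(\cE)$ and
\begin{equation}\label{upperform}
\cE(f,f)\le\frac12\int|Df|^2d\mu,\qquad f\in\FC.
\end{equation}
For $l\in E^*$ put $u_n=n\sin(\la l,\cdot\ra/n)\in\FC$. Then $u_n\to\la l,\cdot\ra$ in $L^2(E;\mu)$ by Lemma \ref{weak} and dominated convergence. Since $Du_n\to l$ pointwise and boundedly, \eqref{upperform} shows that $(u_n)$ is $\cE$-Cauchy. As $\cE$ is closed, $\la l,\cdot\ra\in D(\cE)$.
\end{proof}

\section{Identification with the gradient form}

\begin{proof}[Proof of Theorem \ref{thm2}]
By polarization we may take $g=f$, where $f=f_1(\la l_1,\cdot\ra,\dots,\la l_n,\cdot\ra)$. Suppose first that the $l_i$ are smooth. Fix $s>0$, and for $x\in\cC^{-z}$ set
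\[
X_t^x=\frac{f(\Phi(s+t,x))-f(\Phi(s,x))}{\sqrt t},\qquad
G_t^x=\frac{\la Df(\Phi(s,x)),\,W(s+t)-W(s)\ra}{\sqrt t}.
\]
By Proposition \ref{short}, the variables $t^{-1/2}\la\Phi(s+t,x)-\Phi(s,x),l_i\ra$ differ from the corresponding rescaled increments of $W$ by terms that tend to zero in probability. In particular they stay bounded in probability as $t\downarrow0$. Taylor's formula for $f_1$ therefore gives $X_t^x-G_t^x\to0$ in probability.

Conditionally on $\mathcal F_s$, the variable $G_t^x$ is centered Gaussian with variance $|Df(\Phi(s,x))|^2$. Its law thus does not depend on $t$. It follows that $X_t^x$ converges in law to $G_1^x$, and hence
\begin{equation}\label{fatou}
\liminf_{t\downarrow0}\Ex(X_t^x)^2\ge\Ex(G_1^x)^2=\bar P_s(|Df|^2)(x).
\end{equation}
On the other hand, the Markov property gives $\Ex(X_t^x)^2=t^{-1}\bar P_s\big(\bar P_t(f^2)-2f\bar P_tf+f^2\big)(x)$. Since $\mu$ is invariant,
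\[
\int\Ex(X_t^x)^2\mu(dx)=\frac2t\int f\,(f-\bar P_tf)\,d\mu.
\]
Now let $t\downarrow0$ along a sequence. By \eqref{form}, Fatou's lemma and \eqref{fatou},
\[
2\cE(f,f)\ge\int\bar P_s(|Df|^2)\,d\mu=\int|Df|^2d\mu.
\]
Together with \eqref{upperform}, this proves the theorem for smooth $l_i$.

For general $l_i\in E^*$, let $f^N$ be the function obtained by replacing each $l_i$ by $P_Nl_i$. Then $Df^N\to Df$ in $H$, pointwise and boundedly. By \eqref{upperform}, $\cE(f-f^N,f-f^N)\to0$, so the identity for $f^N$ passes to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The space $\FC$ is dense in $L^2(E;\mu)$ by a monotone class argument. By Theorem \ref{thm2}, $\bE$ is the restriction to $\FC$ of the closed form $\cE$. Hence it respects $\mu$-classes and is closable. Its closure $(\bE,D(\bE))$ is a Dirichlet form, because the chain rule gives $\bE(\psi\circ f,\psi\circ f)\le\bE(f,f)$ for $f\in\FC$ and smooth $\psi$ with $0\le\psi'\le1$. It is local, being a restriction of $\cE$.

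Cylinder functions are continuous, and countably many of them separate the points of $E$. For quasi-regularity it remains to find a nest of compact sets. This is a standard cut-off argument (compare \cite{RS92} and \cite[Chapter IV, Section 4]{MR92}). Let $\|x\|_*=|A^{-(z+\delta/2)/2}x|$. This norm is finite on $\cC^{-z}$, it is at most $|x|$, and the balls $K_j=\{\|x\|_*\le j\}$ are compact in $E$. Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put $\chi_j=\chi(\|\cdot\|_*/j)$.

Let $f\in\FC$. As $N\to\infty$, the cylinder functions $f\cdot(\chi_j\circ P_N)$ and their gradients converge boundedly at every point of $\cC^{-z}$, and $|D(\chi_j\circ P_N)|\le\|\chi'\|_\infty/j$. Thus $f\chi_j\in D(\bE)$, and
\[
\bE(f-f\chi_j,f-f\chi_j)\le\int(1-\chi_j)^2|Df|^2d\mu+\frac{\|f\|_\infty^2\|\chi'\|_\infty^2}{j^2}\longrightarrow0\qquad(j\to\infty).
\]
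Also $f\chi_j\to f$ in $L^2(E;\mu)$, and $f\chi_j$ vanishes outside $K_j$. So $(K_j)$ is a nest.

Theorem \ref{MR} now provides a properly associated diffusion, whose semigroup is $\mu$-symmetric. This semigroup fixes the constants since $\bE(1,1)=0$. Hence $\mu$ is invariant.
\end{proof}

\appendix
\section{Appendix: Quasi-regular Dirichlet forms}

Let $(\cE,D(\cE))$ be a symmetric Dirichlet form on $L^2(E;\mu)$, where $E$ is a Polish space and $\mu$ is a Borel probability measure. Equip $D(\cE)$ with the norm $(\cE(u,u)+\int u^2d\mu)^{1/2}$. An increasing sequence of closed sets $K_j$ is a \emph{nest} if the elements of $D(\cE)$ that vanish a.e.\ outside some $K_j$ are dense in $D(\cE)$. A function is \emph{quasi-continuous} if its restriction to each member of some nest is continuous. The form is \emph{quasi-regular} if
\begin{itemize}
\item[a)] there is a nest of compact sets;
\item[b)] the elements of a dense subset of $D(\cE)$ have quasi-continuous versions;
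\item[c)] quasi-continuous versions of countably many elements of $D(\cE)$ separate the points of the union of some nest.
\end{itemize}
It is \emph{local} if $\cE(u,v)=0$ whenever $u,v\in D(\cE)$ have disjoint compact supports.

A \emph{right process} is a Markov process that starts from $x$ under $P^x$, has right continuous paths, and is strong Markov for a right continuous filtration. Let $p_t$ be its transition semigroup and $T_t$ the semigroup of the form. The process is \emph{associated} with the form if $p_tu=T_tu$ a.e.\ for all $t>0$ and all bounded Borel $u$. It is \emph{properly associated} if, in addition, these functions $p_tu$ are quasi-continuous.

\begin{theorem}[{\cite[Chapter IV, Theorem 6.7, and Chapter V, Section 1]{MR92}}]\label{MR}
The form $(\cE,D(\cE))$ is quasi-regular exactly when some right process is associated with it, and the association is then proper. A quasi-regular form is local exactly when this process can be chosen to be a diffusion, that is, to have continuous paths up to its life time.
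\end{theorem}

\end{document}
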